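\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\title[Sobolev threshold for viscous non-resistive MHD]{The sharp Sobolev threshold for the stability of a vertical field in viscous non-resistive MHD systems}
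\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35B35, 76D03, 76N10, 76W05}
\keywords{MHD; Global well-posedness; Norm inflation; Compressible; Incompressible.}

\begin{document}

\begin{abstract}
We study the compressible and the nonhomogeneous incompressible viscous non-resistive MHD systems between two no-slip plates in three dimensions, near a uniform field normal to the plates. We measure the velocity in $H^2$, and the magnetic field and the compressible density in $H^s$, where $3/2<s<3$. Both systems are locally well-posed in this range, and we prove that the uniform state is stable if and only if $s>2$. For $s>2$ every small perturbation, with no structural condition, generates a global solution which converges to a static equilibrium at the optimal rate $t^{-s/2}$. For $s\le2$ arbitrarily small smooth perturbations can become arbitrarily large.
\end{abstract}

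\maketitle

\section{Introduction}

\subsection{Formulation}
Consider a viscous, perfectly conducting fluid in $\Omega=\R^2\times(0,1)$, with density $\rho$, velocity $u$ and magnetic field $B$. Put $D_t=\dt+u\cdot\nabla$ and $\mathcal L=-\mu\Delta-(\mu+\mu')\nabla\diver$, where $\mu>0$ and $\mu'+\frac23\mu\ge0$. The compressible problem is
\begin{equation}\tag{C}
\begin{cases}
\dt\rho+\diver(\rho u)=0&\text{in }\Omega\\
\rho D_tu+\mathcal Lu+\nabla\big(P(\rho)+\frac12|B|^2\big)=B\cdot\nabla B&\text{in }\Omega\\
D_tB=B\cdot\nabla u-B\diver u,\quad \diver B=0&\text{in }\Omega\\
u=0&\text{on }\p\Omega,
\end{cases}
\end{equation}
where $P$ is smooth on $(0,\infty)$ and $P'>0$. The incompressible problem (I) is obtained by replacing $P(\rho)$ with an unknown $p$ and adding the constraint $\diver u=0$. We write $B=e_3+b$ and fix a reference density $\bar\rho>0$. A general permeability $\kappa$ and background field $\bar be_3\ne0$ reduce to this case: divide $B$ by $\bar b$ and the momentum equation by $\kappa\bar b^2$.

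For the homogeneous incompressible Cauchy problem, local well-posedness holds in $H^s(\R^3)$ for $s>3/2$ \cite{FMRR}, while norm inflation occurs in $H^{1/2}\times H^{3/2}$ \cite{CNY}. Global solutions near a uniform field were constructed in \cite{LXZ,XZ,AZ}. For two-dimensional results in a strip and near sheared fields, see \cite{RXZ,CHZ}.

The problems (C) and (I) were first solved globally by Tan and Wang \cite{TW}, who adapted the two-tier energy method of Guo and Tice \cite{GT}. Their initial state is obtained from the uniform one by a displacement which fixes the walls. The displacement must be small in $H^{17}$, and the velocity must be small in $H^{16}$ and satisfy compatibility conditions. The Lagrangian approach has since been carried over, often with fewer derivatives, to internal waves \cite{W,RX}, convection \cite{JJ}, heat conducting fluids \cite{Li} and micropolar fluids \cite{Zh}. The recent paper \cite{Zh}, for instance, takes the displacement in $H^6$ and the velocity in $H^5$. To our knowledge, the regularity of the magnetic field that stability really requires has not been identified. We identify it here for both systems.

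\subsection{Conserved quantities}
Let $\varrho=\rho/\bar\rho$ for (C) and $\varrho=1$ for (I). We call $(\rho_0,B_0)$ \emph{admissible} if there is a $C^1$ diffeomorphism $\Phi$ of $\bar\Omega$, with $\nabla\Phi$ and $\nabla\Phi^{-1}$ bounded and $\Phi=Id$ on $\p\Omega$, such that
\[
B_0\circ\Phi=\p_3\Phi/\det\nabla\Phi,\qquad \varrho_0\circ\Phi=1/\det\nabla\Phi .
\]
This is the structural condition of \cite{TW}, without the smallness of $\Phi-Id$. Our existence theorem does not assume it. When it holds, let $X_t$ be the flow of $u$ and let $\phi=(\phi_1,\phi_2)$ be the first two components of $(X_t\circ\Phi)^{-1}$. Then $D_t\phi=0$. With $x_*=(x_1,x_2)$, the conservation of flux and mass gives
\begin{equation}\label{frozen}
B=\nabla\phi_1\times\nabla\phi_2,\qquad \phi=x_*\text{ on }\p\Omega,\qquad
\int_\Omega\varrho\,\zeta(\phi)=\int_{\R^2}\zeta\quad\text{for all }\zeta\in C_c(\R^2).
\end{equation}

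Next put $\fa(u,v)=\int_\Omega\big(\mu\nabla u:\nabla v+(\mu+\mu')\diver u\diver v\big)$. For (C) let $\mathfrak h(\rho)=\int_{\bar\rho}^\rho P'(r)r^{-1}dr$ and $Q=\rho\mathfrak h(\rho)-P(\rho)+P(\bar\rho)$, so that $Q$ is comparable to $(\rho-\bar\rho)^2$ near $\bar\rho$. For (I) let $Q=0$. Every solution satisfies
\begin{equation}\label{energy}
\ddt\int_\Omega\Big(\frac12\rho|u|^2+\frac12|b|^2+Q\Big)+\fa(u,u)=0 .
\end{equation}

\subsection{Reformulation}
We stay in Eulerian coordinates and put the two systems in one symmetric form. For (C), set $q=\int_{\bar\rho}^\rho\sqrt{P'(r)/r}\,dr$, $a(q)=\sqrt{\rho P'(\rho)}$ and $p=0$. For (I), set $q=0$ and $a=1$. Let $W=(q,b)$, and define $4\times3$ matrices $A_j=A_j(W)$ and an operator $\A$ by
\[
A_jv=(-av_j,\ B_jv-Bv_j),\qquad \A v=A_j\p_jv=(-a\diver v,\ B\cdot\nabla v-B\diver v).
\]
Since $\nabla P(\rho)=a\nabla q$ for (C), both systems give
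\begin{equation}\label{sym}
D_tW=\A u,\qquad \rho D_tu+\mathcal Lu+\nabla p=F,\qquad F=F(W):=A_j^T\p_jW .
\end{equation}
The velocity lies in $V$, where $V=H_0^1$ for (C) and $V=\{v\in H^1_0:\diver v=0\}$ for (I). A \emph{static equilibrium} is a state $W$ with $\diver b=0$ such that $F=0$ for (C), or $\curl F=0$ for (I).

\section{Main results}

We denote the norm of $H^r(\Omega)$ by $\norm{\cdot}_r$. Let $3/2<s<3$. The data always satisfy
\[
u_0\in H^2\cap V,\qquad W_0\in H^s,\qquad \diver b_0=0 .
\]
For (C), $\norm q_s$ is comparable to $\norm{\rho-\bar\rho}_s$ while $\rho$ is uniformly close to $\bar\rho$. For (I) we assume, with $K$ arbitrary, that
\begin{equation}\label{rho0}
K^{-1}\le\rho_0\le K,\qquad \norm{\nabla\rho_0}_{L^\infty}+\norm{\nabla\rho_0}_1\le K .
\end{equation}
A solution is required to satisfy, on every compact time interval,
\begin{equation}\label{class}
W\in C_tH^s,\qquad u\in L^\infty_t(H^2\cap V)\cap L^1_tH^{s+1},\qquad \dt u\in L^\infty_tL^2\cap L^2_tV .
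\end{equation}
Proposition \ref{local} gives a unique local solution in this class.

\begin{theorem}\label{thS}
Let $2<s<3$ and consider either (C) or (I). There is $\eps_0>0$ such that if $\eps:=\norm{u_0}_2+\norm{W_0}_s\le\eps_0$, then the solution is global and
\begin{equation}\label{main1}
\sup_{t\ge0}\big(\norm{u(t)}_2+\norm{W(t)}_s\big)+\int_0^\infty\norm{\nabla u}_{L^\infty}\,dt\ls\eps .
\end{equation}
As $t\to\infty$, $W(t)$ converges in $H^s$ to a static equilibrium $W_\infty$, and
\begin{equation}\label{main2}
\norm{W(t)-W_\infty}_0\ls\eps(1+t)^{-s/2},\qquad\norm{u(t)}_1\ls\eps(1+t)^{-(s+1)/2}.
\end{equation}
If the data are admissible, then $W_\infty=0$.
\end{theorem}

Neither the condition $s>2$ nor the exponent $s/2$ can be improved, even for admissible data.

\begin{theorem}\label{thU}
Consider either (C) or (I), with admissible data of the form $\rho_0=\bar\rho$, $u_0=0$, $b_0\in C_c^\infty(\Omega)$.
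\begin{enumerate}
\item Let $3/2<s\le2$. For all $\eps,\mathcal M>0$ there are such data with $\norm{b_0}_s\le\eps$ for which $\norm{u(T)}_2+\norm{W(T)}_s>\mathcal M$ at some time $T$ within the lifespan of the solution.
\item Let $2<s<3$. There is $c>0$ such that, for $0<\eps\le\eps_0$ and every large $T$, there are such data with $\norm{b_0}_s\le\eps$ and $\norm{W(T)-W_\infty}_0\ge c\,\eps\,T^{-s/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thS} covers the small data of \cite{TW}. It needs no admissibility and no compatibility condition beyond $u_0\in V$. The field lines may be braided, as in Parker's problem \cite{P}, and $W_\infty$ is then in general nonzero.
\end{remark}

\begin{remark}
Data in $H^s$ with $s\ge3$ are covered by taking a smaller index. We do not estimate these higher norms, so the faster decay obtained in \cite{TW} for smoother data is not reproved here. We also do not decide the Besov endpoint $B^2_{2,1}$, or whether the solutions in Theorem \ref{thU}(1) eventually blow up.
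\end{remark}

The index $2$ has a simple heuristic explanation. A mode with horizontal frequency $k\gg1$ and vertical frequency of order one relaxes in time $k^2$, and displaces the fluid by an amount comparable to $|b|$. The accumulated strain is therefore about $k\norm b_{L^\infty}\ls k^2\norm b_0$.

Theorem \ref{thS} is proved in Section \ref{secS}. As $W$ need not decay, we differentiate the momentum equation in time. This produces the force operator of the energy principle \cite{BFKK}, which is coercive along field lines. Interpolating as in \cite{GT,TW}, we bound $t^{s/2}d_1$ in $L^2_t$, where $d_1$ controls $B\cdot\nabla u$ and one horizontal derivative of it. The main inequality is
\[
\norm{\nabla u}_{L^\infty}\ls d_1^{1/2}\norm u_{s+1}^{1/2},
\]
and its right side is integrable in time because $s>2$. The top order horizontal estimate contains terms in which only one factor decays. We handle them by an $L^1_t$ bound on each dyadic block of $u$, in a norm of Chemin--Lerner type \cite{CL}. Vertical derivatives are recovered from a damped transport equation for $F$ or $\curl F$, an Eulerian form of the mechanism in \cite{MN,TW}.

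Theorem \ref{thU} is proved in Section \ref{secU}. We use the idea of Bourgain and Li \cite{BL} that a large Lagrangian deformation amplifies a high frequency perturbation. Here the deformation builds up over a long time and is forced by topology. A virial identity shows that the uniform field is the only equilibrium in its class; a statement of this kind for force-free fields in a cylinder is due to Aly \cite{A}. A bounded solution must therefore undo the initial deformation of its field lines, and that deformation can be large when $b_0$ is small in $H^2$.

\smallskip
\noindent{\bf Notation.} Constants in $\ls$, as well as $c$, $C$ and $\eps_0$, may depend on $s,\mu,\mu',P,\bar\rho,K$. Repeated indices are summed, $\ip\cdot\cdot$ is the $L^2$ pairing, and a subscript $*$ denotes horizontal components or operators. We put $\Lambda=(1-\Delta_*)^{1/2}$ and
\[
|f|_{i,j}=\norm f_{L^i(0,1;L^j(\R^2))}.
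\]
Extension by higher order reflection in $x_3$ commutes with $\Lambda$, so the usual Fourier interpolation inequalities hold on $\Omega$. We use freely that $H^s\cdot H^r\subset H^r$ for $0\le r\le s$, and that smooth functions vanishing at $0$ act on $H^s$. We fix $c_0>0$ such that $|W|\le c_0$ implies $|b|\le\frac12$ and $\frac12\le\varrho\le2$.

For $k\in\{1,2,4,\dots\}$, $f_k=\Pi_kf$ is the horizontal Littlewood--Paley block of $f$. Its spectrum lies in $\{k/2\le|\xi_*|\le2k\}$, or in $\{|\xi_*|\le2\}$ if $k=1$. We set
\[
f^{<k}=\sum_{j\le k/16}f_j,\qquad f^{>k}=f-f^{<k},\qquad \tilde f_k=\sum_{k/4\le j\le4k}f_j .
\]
The convolution formula gives the standard bounds on $\R^2$
\begin{equation}\label{comm}
k\norm{[\Pi_k,f]v}_{L^2}+\norm{[\Pi_k,f]\nabla_*v}_{L^2}\ls\norm{\nabla_*f}_{L^\infty}\norm v_{L^2},
\end{equation}
and the same bounds with $\Pi_k^2$ in place of $\Pi_k$.

\section{Stability above the threshold}\label{secS}

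In this section $2<s<3$, and
\[
\sigma=s-2,\quad\theta=\frac{1-\sigma}2,\quad m=\frac2\sigma,\quad n=\frac1\theta,\qquad\text{so that}\quad\frac1m+\frac1n=\frac12,\quad s\theta<1 .
\]
Write $w=\dt u$. By Proposition \ref{local}, the solution exists up to a fixed positive time with the norms \eqref{class} of size $O(\eps)$, and at that time $\norm W_s+\norm u_3+\norm w_1\ls\eps$. We translate time so that this instant is $t=1$. Unless stated otherwise, suprema and integrals in time are over $[1,T]$. Define
\[
\HH=\norm u_{s+1}+\norm w_2,\qquad \G^2=\G(T)^2=\sup\big(\norm W_s^2+\norm u_3^2+\norm w_1^2\big)+\int\HH^2dt .
\]
We assume a priori that, for a small $\delta>0$,
\begin{equation}\label{boot}
\G\le\delta,\qquad\int\big(\norm{\nabla u}_{L^\infty}+\norm u_2\big)dt\le1 .
\end{equation}
Then $\rho^{\pm1}\ls1$ and $\norm{\nabla\rho}_1\ls1$. For (I) this follows from \eqref{rhob}, which also bounds $\norm{\nabla\rho}_{L^\infty}$. In particular $\rho$ is a multiplier on $H^j$ for $j\le2$, and $\norm{\dt\rho}_1\ls\norm u_2$.

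\subsection{Energy evolution}

\subsubsection{Estimates along the field lines}
Let $\tau=b_*/B_3$ and $Y=\p_3+\tau\cdot\nabla_*=B_3^{-1}B\cdot\nabla$.

\begin{lem}
For $v\in H_0^1$ it holds that
\begin{equation}\label{poin}
|v|_{\infty,2}^2\ls\norm v_0\norm{Yv}_0,\qquad \norm v_0\le|v|_{\infty,2}\ls\norm{Yv}_0\ls\norm{\A v}_0,\qquad\norm{Yv_k}_0\ls\norm{Yv}_0 .
\end{equation}
For $M\in H^{s-1}$ it holds that
\begin{equation}\label{emb}
|M|_{2,\infty}+|M|_{n,\infty}+|M|_{\infty,4}+|\nabla M|_{2,n}\ls\norm M_{s-1}.
\end{equation}
\end{lem}
\begin{proof}
Since $\diver B=0$, we have $\frac d{dx_3}\int_{\R^2}B_3|v|^2=2\int_{\R^2}B_3v\cdot Yv$. Together with $\frac12\le B_3\le\frac32$ and $|Yv|\ls|\A v|$, this gives the first two assertions. By \eqref{comm} and \eqref{emb}, $\norm{[\Pi_k,Y]v}_0\ls|\nabla\tau|_{2,\infty}|v|_{\infty,2}\ls\norm{Yv}_0$, which gives the third.

The bound \eqref{emb} follows from the embeddings
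\[
H^{1+\sigma}(\Omega)\subset H^{\sigma/2}(0,1;H^{1+\sigma/2}(\R^2))\subset L^n(0,1;L^\infty(\R^2)),
\]
$H^1(\Omega)\subset L^\infty(0,1;H^{1/2}(\R^2))$, $H^{1/2}(\R^2)\subset L^4(\R^2)$ and $H^\sigma(\R^2)\subset L^n(\R^2)$.
\end{proof}

Let $g=Yu$, let $\p$ stand for $\p_1$ or $\p_2$, and define the dissipations
\[
d_0=\norm{\A u}_0+\norm w_1,\qquad d_1=d_0+\norm{\A\nabla_*u}_0 .
\]
We apply \eqref{poin} to $u$ and $\p u$, and use $\p g=Y\p u+\p\tau\cdot\nabla_*u$ and $H^1(\R^2)\subset L^m(\R^2)$. This gives
\begin{equation}\label{d1}
|u|_{\infty,2}\ls d_0,\qquad\norm u_1+|\nabla_*u|_{\infty,2}+|u|_{\infty,m}+\norm{\Lambda g}_0\ls d_1,\qquad\norm u_2^2\ls d_1\norm u_3 .
\end{equation}

\subsubsection{Energy evolution of the time derivative}
From now on $M$ denotes any matrix which is linear in $\nabla W$ with coefficients smooth in $W$. It may change at each occurrence, and $\norm M_{s-1}\ls\delta$.

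\begin{lem}\label{force}
Let $h=\dt W$. For $i=0,1$ and $v\in H_0^1$ it holds that $\norm{\p^ih}_0\ls d_i$ and
\begin{equation}\label{Ft}
\big|\ip{\p^i\dt F}v+\ip{\A\p^iu}{\A v}\big|\ls\delta\,d_i\norm{\A v}_0 .
\end{equation}
\end{lem}
\begin{proof}
We have $h-\A u=-u\cdot\nabla W$ and $\p h-\A\p u=M\nabla u-u\cdot\nabla\p W$. Since $|\nabla u|\ls|g|+|\nabla_*u|$, the estimates \eqref{emb} and \eqref{d1} yield
\begin{align*}
\norm{h-\A u}_0&\le|u|_{\infty,2}|\nabla W|_{2,\infty}\ls\delta d_0,\\
\norm{\p h-\A\p u}_0&\ls|M|_{\infty,4}|g|_{2,4}+|M|_{2,\infty}|\nabla_*u|_{\infty,2}+|u|_{\infty,m}|\nabla^2W|_{2,n}\ls\delta d_1 .
\end{align*}
Next, $\dt F=A_j^T\p_jh+Mh$. Hence $\ip{\dt F}v=-\ip h{\A v}+\ip{Mh}v$, and the last term is at most $|M|_{2,\infty}\norm h_0|v|_{\infty,2}$. This proves \eqref{Ft} for $i=0$.

For $i=1$ we substitute $\p_3h=B_3^{-1}B\cdot\nabla h-\tau\cdot\nabla_*h$ in the term $\p A_3^T\p_3h$, and find
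\[
\p\dt F=A_j^T\p_j\p h+M\nabla_*h+(\p M)h+M\,(B\cdot\nabla h) .
\]
The first two terms are treated as before. In the last one we integrate $B\cdot\nabla$ by parts. The last two terms then contribute at most
\[
C|\nabla M|_{2,n}|h|_{2,m}|v|_{\infty,2}+C|M|_{\infty,4}|h|_{2,4}\norm{Yv}_0\ls\delta\norm{\Lambda h}_0\norm{\A v}_0 .\qedhere
\]
\end{proof}

\begin{prop}
It holds that
\begin{gather}
\sup t^{s+1}\norm u_1^2+\int\big(t^{s+1}d_0^2+t^sd_1^2\big)dt\ls\G^2,\label{decay}\\
\sup\norm w_1^2+\int\big(\norm w_2^2+\norm{\rho D_tu}_2^2\big)dt\ls\eps^2+\eps\G .\label{inertia}
\end{gather}
\end{prop}
\begin{proof}
Let $N=\rho u\cdot\nabla u$. Differentiating the momentum equation in time, we get
\begin{equation}\label{weq}
\ip{\dt(\rho w)}v+\fa(w,v)=\ip{\dt F-\dt N}v\quad\text{for all }v\in V .
\end{equation}
We have $|\dt\rho|\ls|h|$ for (C) and $|\dt\rho|\ls|u|$ for (I). Thus $\norm{\dt\rho}_0\ls d_0$, and
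\[
\norm{\dt N}_0\ls\norm{\dt\rho}_0\norm u_{L^\infty}\norm{\nabla u}_{L^\infty}+\norm w_{L^6}\norm{\nabla u}_{L^3}+\norm u_{L^\infty}\norm w_1\ls d_0\norm u_2 .
\]
By \eqref{d1} this implies $|\ip{\dt N}{\Delta_*u}|\ls d_0\norm u_2^2\ls\delta d_1^2$. Also $|\ip{\dt\rho\,w}w|\ls\delta d_0^2$ and $\norm{\dt A_j\p_ju}_0\ls\delta d_0$. Taking $v=w$, $u$ and $-\Delta_*u$ in \eqref{weq} and using Lemma \ref{force}, we obtain
\begin{align*}
\ddt\big(\norm{\sqrt\rho w}_0^2+\norm{\A u}_0^2\big)+2\fa(w,w)&\le C\delta d_0^2,\\
\ddt\big(2\ip{\rho w}u+\fa(u,u)\big)+2\norm{\A u}_0^2&\le C\norm w_0^2+C\delta d_0^2,\\
\ddt\big(\fa(\nabla_*u,\nabla_*u)-2\ip{\rho w}{\Delta_*u}\big)+2\norm{\A\nabla_*u}_0^2&\le C\norm w_1^2+C\delta d_1^2 .
\end{align*}
Add a large multiple of the first line to the second, and then a large multiple of the result to the third. For small $\delta$ this gives energies $\E_0,\E_1$ with
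\begin{equation}\label{Ei}
\ddt\E_i+c\,d_i^2\le0,\qquad\E_0\simeq\norm w_0^2+\norm u_1^2,\qquad0\le\E_1\ls\norm w_0^2+\norm u_2^2 .
\end{equation}

Let $\lambda=s+1-i$. Since $\norm u_i\ls d_i$ and $\norm u_{i+1}\ls\norm u_i^{1-1/\lambda}\norm u_{s+1}^{1/\lambda}$, we have
\[
\ddt(t^\lambda\E_i)+c\,t^\lambda d_i^2\le\lambda t^{\lambda-1}\E_i\ls(t^\lambda d_i^2)^{1-1/\lambda}\HH^{2/\lambda}.
\]
Young's inequality and integration in time give \eqref{decay}.

From \eqref{Ei} we also get $\int d_1^2dt\ls\eps^2$, and then $\int\norm u_2^2dt\ls\eps\G$ by \eqref{d1}. Moreover $\norm{\dt F}_0\ls\norm h_1\ls\norm u_2$, so that $\norm{\dt F-\dt N-\dt\rho\,w}_0\ls\norm u_2+d_0$. We take $v=\dt w$ in \eqref{weq} and apply Lemma \ref{ell} to $w$. This proves \eqref{inertia} for $w$. Finally, $\norm{\rho D_tu}_2\ls\norm w_2+\norm u_2\norm u_3\ls\norm w_2+\norm u_2$.
\end{proof}

\subsubsection{Integrability in time}
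Put $\beta_k=|u_k|_{m,2}+k^{-1}|\nabla u_k|_{m,2}$. The second estimate below loses no horizontal derivative. This is the reason for the choice of $m$.

\begin{prop}\label{L1}
It holds that
\begin{equation}\label{L1e}
\int\big(\norm{\nabla u}_{L^\infty}+\norm u_2\big)dt\ls\G,\qquad\Big\|k^s\int\beta_k\,dt\Big\|_{\ell^2_k}\ls\G .
\end{equation}
\end{prop}
\begin{proof}
Let $\Theta=(d_1\norm u_{s+1})^{1/2}$. Since $s>2$, \eqref{decay} and H\"older's inequality give
\[
\int\Theta\,dt\le\norm{t^{s/2}d_1}_{L^2_t}^{1/2}\norm\HH_{L^2_t}^{1/2}\norm{t^{-s/4}}_{L^2_t}\ls\G .
\]
By interpolation, $\norm{\Lambda^{1/2}g}_{s/2}\ls\norm{\Lambda g}_0^{1/2}\norm g_s^{1/2}\ls\Theta$. Now $\int_{\R^3}\langle\xi_*\rangle^{-1}\langle\xi\rangle^{-s}d\xi<\infty$, $H^\theta(0,1)\subset L^m(0,1)$ and $s-1+\theta=\frac12+\frac s2$. Therefore
\begin{equation}\label{gest}
\norm g_{L^\infty}+\big\|k^{s-1}|g_k|_{m,2}\big\|_{\ell^2_k}\ls\norm{\Lambda^{1/2}g}_{s/2}\ls\Theta .
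\end{equation}
By \eqref{poin} and interpolation in $x_3$,
\begin{equation}\label{uk}
|\nabla_*u_k|_{\infty,2}\ls\norm{\nabla_*u_k}_0^{1/2}d_1^{1/2},\qquad|\nabla_*u_k|_{m,2}\ls\norm{\nabla_*u_k}_0^{1-\theta}d_1^\theta\ls d_1 .
\end{equation}
Bernstein's inequality and the first bound give $\norm{\nabla_*u}_{L^\infty}\ls\sum_kk^{1-s/2}\Theta\ls\Theta$. Since $\p_3u=g-\tau\cdot\nabla_*u$ and $\norm u_2\ls\Theta$, the first estimate in \eqref{L1e} follows.

For dyadic $j$ and $k$ put
\[
I_j=[j^2,4j^2]\cap[1,T],\qquad e_j=\norm{t^{s/2}d_1}_{L^2(I_j)},\qquad\nu_k=k^s\norm{\nabla_*u_k}_{L^2_tL^2}.
\]
Both sequences have $\ell^2$ norm $O(\G)$. The second bound in \eqref{uk} and H\"older's inequality yield
\[
k^{s-1}\int_{I_j}|\nabla_*u_k|_{m,2}\,dt\ls
\begin{cases}(j/k)^{1-s\theta}\,\nu_k^{1-\theta}e_j^\theta,&j<k,\\ (k/j)^{s-1}e_j,&j\ge k.\end{cases}
\]
We sum in $j$, using $s\theta<1$ and $\nu_k^{1-\theta}e_j^\theta\le\nu_k+e_j$. This shows that $k^{s-1}\int|\nabla_*u_k|_{m,2}\,dt$ has $\ell^2$ norm $O(\G)$.

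For the vertical derivative we write
\[
\p_3u_k=g_k-\Pi_k(\tilde\tau_k\cdot\nabla_*u^{<k})-\Pi_k(\tau\cdot\nabla_*u^{>k}).
\]
The trace theorem gives $|\tilde\tau_k|_{\infty,2}\ls k^{1/2-s}$. Hence
\[
k^{s-1}|\p_3u_k|_{m,2}\ls k^{s-1}|g_k|_{m,2}+k^{-1/2}\norm{\nabla u}_{L^\infty}+\sum_{j>k/16}(k/j)^{s-1}j^{s-1}|\nabla_*u_j|_{m,2}.
\]
The time integral of each term has $\ell^2$ norm $O(\G)$; for the first term this follows from \eqref{gest} and Minkowski's inequality. Finally, $|u_k|_{m,2}\ls k^{-1}|\nabla_*u_k|_{m,2}$ for $k\ge2$, and $|\Pi_1u|_{m,2}\ls d_0$, whose integral is $O(\G)$ by \eqref{decay}.
\end{proof}

\subsubsection{Energy evolution of horizontal derivatives}
Define $\F^2=\sum_kk^{2s}\sup\norm{W_k}_0^2$.

\begin{prop}\label{hor}
It holds that $\F^2+\int\norm{\Lambda^su}_1^2\,dt\ls\eps^2+\eps\G+\G^4$.
\end{prop}
\begin{proof}
Put
\[
\gamma_k=\norm{\nabla u}_{L^\infty}k^{-1}\norm{\tilde W_k}_1+\G\sum_{j>k/16}\beta_j .
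\]
Proposition \ref{L1} and Minkowski's inequality give $\norm{k^s\int\gamma_k\,dt}_{\ell^2}\ls\G^2$. Since $u^{<k}=0$ on $\p\Omega$,
\[
\ip{\Pi_k(u\cdot\nabla W)}{W_k}=\Big\langle[\Pi_k,u^{<k}]\cdot\nabla\tilde W_k-\tfrac12W_k\diver u^{<k}+\Pi_k(u^{>k}\cdot\nabla W),\,W_k\Big\rangle .
\]
By \eqref{comm} and $\norm{u^{>k}\cdot\nabla W}_0\le|u^{>k}|_{m,2}|\nabla W|_{n,\infty}$, we get
\begin{equation}\label{tr}
|\ip{\Pi_k(u\cdot\nabla W)}{W_k}|\ls\gamma_k\norm{W_k}_0 .
\end{equation}
In particular $\sup\norm{W_k}_0\le\norm{W_k(1)}_0+\int(\norm{\Pi_k\A u}_0+C\gamma_k)\,dt$, so $\F$ is finite for finite $T$.

Let $\alpha_k=\sum_j\min(1,j/k)^3\sup\norm{W_j}_0$. Then $\norm{k^s\alpha_k}_{\ell^2}\ls\F$, because $0<s<3$. If $S$ is smooth and $S(0)=0$, then
\begin{equation}\label{meyer}
\norm{S(W)^{>k}}_0\ls\alpha_k .
\end{equation}
Indeed, Meyer's telescoping argument (see \cite[Chapter 2]{BCD}) writes $S(W)=\sum_jS_jW_j$, where $S_j=\int_0^1S'(\sum_{i<j}W_i+\lambda W_j)\,d\lambda$. Bernstein's inequality gives $\norm{\nabla_*^lS_j}_{L^\infty}\ls j^l$, and hence $\norm{(S_jW_j)^{>k}}_0\ls\min(1,j/k)^3\norm{W_j}_0$.

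We now test the equations \eqref{sym} with $\Pi_k^2W$ and $\Pi_k^2u\in V$:
\begin{align*}
\frac12\ddt\norm{W_k}_0^2+\fa(u_k,u_k)={}&-\ip{\Pi_k(\rho D_tu)}{u_k}-\ip{\Pi_k(u\cdot\nabla W)}{W_k}\\
&+\ip{A_j\p_ju}{\Pi_k^2W}+\ip{A_j^T\p_jW}{\Pi_k^2u}.
\end{align*}
In the last line split $A_j=\bar A_j+(A_j-A_j(0))^{>k}$. By \eqref{meyer}, the second part contributes at most
\[
C\alpha_k\big(\norm{\nabla u}_{L^\infty}\alpha_k+|\nabla W|_{n,\infty}|u_k|_{m,2}\big).
\]
After an integration by parts, the contribution of $\bar A_j$ is
\[
\big\langle[\Pi_k^2,\bar A_j]\p_j\tilde u_k-(\p_j\bar A_j)\Pi_k^2u,\ \tilde W_k\big\rangle .
\]
By \eqref{comm} it is at most $C\alpha_k|\nabla W|_{n,\infty}\big(k^{-1}|\nabla\tilde u_k|_{m,2}+|u_k|_{m,2}\big)\ls\alpha_k\gamma_k$. Using also \eqref{tr} and $\fa(u_k,u_k)\gtrsim\norm{u_k}_1^2\gtrsim k^2\norm{u_k}_0^2$, we arrive at
\[
\ddt\norm{W_k}_0^2+c\norm{u_k}_1^2\ls k^{-2}\norm{\Pi_k(\rho D_tu)}_0^2+\norm{\nabla u}_{L^\infty}\alpha_k^2+\alpha_k\gamma_k .
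\]
We integrate in time, take the supremum, multiply by $k^{2s}$ and sum. Since $s-1<2$, \eqref{inertia} and \eqref{L1e} give
\[
\F^2+\int\norm{\Lambda^su}_1^2dt\ls\eps^2+\eps\G+\G\F^2+\G^2\F .
\]
The claim follows because $\G\le\delta$ and $\F<\infty$.
\end{proof}

\subsection{Improved estimates}
We now recover the vertical derivatives. Let $f=F$ and $r=s-1$ for (C), and let $f=\curl F$ and $r=s-2$ for (I).

\begin{prop}\label{ver}
It holds that $\sup\norm W_s^2+\int\norm u_{s+1}^2dt\ls\eps^2+\eps\G+\G^4$.
\end{prop}
\begin{proof}
Put $z=\norm{\Lambda u}_s+\norm{\rho D_tu}_2+\delta\norm u_{s+1}$, and let $\mathcal R$ denote any term with $\norm{\mathcal R}_{s-1}\ls z$. With $a_0=a(0)$, the equations \eqref{sym} give
\begin{align*}
D_tF&=A_j^TA_l\p_j\p_lu+M\nabla u=\diag(1,1,a_0^2)\,\p_3^2u+\mathcal R,\\
F-\nabla p&=-\diag(\mu,\mu,2\mu+\mu')\,\p_3^2u+\mathcal R .
\end{align*}
For (C) we eliminate $\p_3^2u$ between these two lines. For (I), the term $\p_3^2u_3=-\p_3\diver_*u_*$ is of type $\mathcal R$. We eliminate $\p_3^2u$ and take the curl, noting that $\norm{[\curl,u\cdot\nabla]F}_{s-2}\ls\delta\norm u_{s+1}$. In both cases there is a constant positive diagonal matrix $\Gamma$ such that
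\begin{equation}\label{damp}
\norm{D_tf+\Gamma f}_r\ls z,\qquad\norm u_{s+1}\ls\norm f_r+z .
\end{equation}
For (I), the second bound uses that $(\curl\p_3^2u)_*=\p_3^3(-u_2,u_1)$ up to terms containing a horizontal derivative.

Since $\int_{t'}^t\norm u_{s+1}\le\delta(t-t')^{1/2}$, Lemma \ref{transport} and Duhamel's formula give
\begin{equation}\label{duh}
\norm{f(t)}_r\ls\eps e^{-c(t-1)}+\int_1^te^{-c(t-t')}z(t')\,dt' .
\end{equation}
Thus $\sup\norm f_r^2+\int\norm u_{s+1}^2dt\ls\eps^2+\int z^2dt$. For any $\eta>0$ we have $\norm{\Lambda u}_s\le\eta\norm u_{s+1}+C_\eta\norm{\Lambda^su}_1$. Taking $\eta$ and $\delta$ small and using \eqref{inertia} and Proposition \ref{hor}, we get
\[
\sup\norm f_r^2+\int\norm u_{s+1}^2dt\ls\eps^2+\eps\G+\G^4 .
\]

The linear part of $F(W)$ is $\big(\p_3b_*-\nabla_*(a_0q+b_3),\,-a_0\p_3q\big)$, and $\p_3b_3=-\diver_*b_*$. So if $W$ and $W'$ are two states of size $O(\delta)$ in $H^s$ with divergence free magnetic parts, then
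\[
\norm{W-W'}_s\ls\norm{f(W)-f(W')}_r+\norm{\Lambda(W-W')}_{s-1}+\delta\norm{W-W'}_s .
\]
Interpolating as above, we find
\begin{equation}\label{recover}
\norm{W-W'}_s\ls\norm{f(W)-f(W')}_r+\norm{\Lambda^s(W-W')}_0 .
\end{equation}
The case $W'=0$ and Proposition \ref{hor} finish the proof.
\end{proof}

\subsection{Global energy estimates}

\begin{proof}[Proof of Theorem \ref{thS}]
Lemma \ref{ell} gives $\norm u_3\ls\norm w_1+\norm W_2+\norm u_2^2$. Together with \eqref{inertia} and Proposition \ref{ver}, this shows that $\G^2\ls\eps^2+\eps\G+\G^4$. For small $\delta$, Propositions \ref{L1} and \ref{hor} then give
\[
\G+\F+\int\big(\norm{\nabla u}_{L^\infty}+\norm u_2\big)dt\ls\eps .
\]
This strictly improves \eqref{boot} if $\eps_0$ is small. The quantities in \eqref{boot} are continuous in $T$, and Proposition \ref{local} continues the solution while they are bounded. Hence the solution is global and \eqref{main1} holds.

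The bound for $u$ in \eqref{main2} is contained in \eqref{decay}. By Lemma \ref{force} and \eqref{decay},
\[
\int_t^\infty\norm{\dt W}_0\ls\int_t^\infty d_0\ls\eps t^{-s/2}.
\]
This gives a limit $W_\infty$ with $\norm{W_\infty}_s\ls\eps$, and the other bound in \eqref{main2}. As $z\in L^2(1,\infty)$, \eqref{duh} shows that $\norm{f(t)}_r\to0$. Thus $f(W_\infty)=0$, and $W_\infty$ is a static equilibrium. As $\F<\infty$, dominated convergence gives $\norm{\Lambda^s(W(t)-W_\infty)}_0\to0$. Convergence in $H^s$ now follows from \eqref{recover}.

For admissible data, \eqref{main1} bounds $\nabla\phi$ uniformly in time, so $W_\infty=0$ by Proposition \ref{rigid} below.
\end{proof}

\section{Instability at and below the threshold}\label{secU}

\subsection{Relaxation of admissible states}

\begin{prop}\label{rigid}
Let $3/2<s<3$. Suppose that a global solution with admissible data satisfies $|W|\le c_0$ and $\sup_{t\ge0}(\norm W_s+\norm{\nabla\phi}_{L^\infty})<\infty$. Then $W\to0$ and $\phi\to x_*$ locally uniformly along a sequence of times tending to infinity.
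\end{prop}
\begin{proof}
We divide the proof into two steps.

{\bf The limit state.}
By \eqref{frozen}, $\phi-x_*$ is bounded and $\det\nabla_*\phi=B_3\ge\frac12$. So $\phi(t,\cdot,x_3)$ is a proper local diffeomorphism of $\R^2$, hence a diffeomorphism. The maps $x\mapsto(\phi(t,x),x_3)$ are therefore uniformly bi-Lipschitz. Along a sequence of integers $t_i\to\infty$, $W$ and $\phi$ converge locally uniformly. The limits satisfy the same bounds. They also satisfy \eqref{frozen}, because $\nabla\phi_1\times\nabla\phi_2=\curl(\phi_1\nabla\phi_2)$.

By \eqref{energy}, $u\in L^2(0,\infty;H^1)$, and we have $\norm{\dt W}_0\ls\norm u_1$. Hence $\norm{W(t)-W(t_i)}_0\to0$ uniformly for $t\in[t_i,t_i+1]$. We test
\[
\dt(\rho u)+\diver(\rho u\otimes u)+\mathcal Lu+\nabla p=F(W)
\]
with $\chi(t-t_i)v(x)$, where $\chi\in C_c^\infty(0,1)$ and $v\in C_c^\infty(\Omega)\cap V$. The left side tends to zero, so the limit is a static equilibrium.

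From now on $W$ and $\phi$ denote the limits. For (C) we now write $p=P(\rho)-P(\bar\rho)$. In both cases
\[
B\cdot\nabla B=\nabla\mathcal P\in L^2,\qquad\mathcal P=p+\tfrac12|B|^2,\qquad B\cdot\nabla p=0 .
\]

{\bf A virial identity.}
We use the bi-Lipschitz coordinates $(y,x_3)=(\phi(x),x_3)$, which preserve $H^1_{loc}$. Write $x_*=\eta(y,x_3)$ and $J=\det\nabla_y\eta=1/B_3$. In these coordinates $B\cdot\nabla=J^{-1}\p_3$, so
\begin{equation}\label{lines}
\p_3\eta=JB_*,\qquad\p_3B_*=J\nabla_{x_*}\mathcal P,\qquad p=p(y),\qquad\int_0^1\varrho J\,dx_3=1 .
\end{equation}
Moreover $\eta=y$ on $\p\Omega$, so the first equation shows that $\phi-x_*\in L^2(\Omega)$.

Fix $\chi_0\in C_c^\infty(\R^2)$ equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Put
\[
Z(y)=\chi_0(y/R)\,y,\qquad\zeta=\diver Z,\qquad\p_Z=Z(y)\cdot\nabla_y .
\]
The field $\p_Z\eta-Z(\eta)$ has bounded support and vanishes on $\p\Omega$. Its $x_3$ derivative is $\p_Z(JB_*)-JB_*\cdot(\nabla Z)(\eta)$, which is in $L^2$. We multiply the second equation of \eqref{lines} by this field and integrate by parts:
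\[
\int b_*\otimes b_*:\nabla Z(x_*)\,dx=\int\big(B_*\cdot\p_Z(JB_*)+J\p_Z\mathcal P\big)dy\,dx_3+\int\mathcal P\,\zeta(x_*)\,dx .
\]
Since $JB_3=1$, the first integrand on the right equals $\p_Z(J|B|^2)+J\p_Zp$. For (C), $\rho$ depends only on $y$ and $\p_Zp=\rho\,\p_Z\mathfrak h(\rho)$. So in both cases the last two relations in \eqref{lines} give
\[
\int J\p_Zp\,dy\,dx_3=-\int\zeta(\phi)(p+Q)\,dx .
\]
We also have $\frac12|B|^2=\frac12|b|^2+B_3-\frac12$ and $\int\zeta(\phi)B_3\,dx=\int\zeta(x_*)\,dx=0$. Altogether,
\begin{equation}\label{virial}
\int_\Omega b_*\otimes b_*:\nabla Z(x_*)+\int_\Omega\zeta(\phi)\Big(\frac12|b|^2+Q\Big)=\int_\Omega\big(\zeta(x_*)-\zeta(\phi)\big)\Big(\mathcal P-\frac12\Big).
\end{equation}

For large $R$, the function $\zeta(x_*)-\zeta(\phi)$ is supported in $\Omega_R=\{R/2<|x_*|<3R\}$ and is bounded by $CR^{-1}|\phi-x_*|$. For (C) we have $\mathcal P-\frac12\in L^2$, so the right side of \eqref{virial} tends to zero as $R\to\infty$. For (I) this function has integral zero by \eqref{frozen}, so we may replace $\frac12$ by the mean of $\mathcal P$ on $\Omega_R$. Poincar\'e's inequality then bounds the right side by $C\norm{\phi-x_*}_{L^2(\Omega_R)}\norm{\nabla\mathcal P}_0$, which again tends to zero.

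In the limit, $\int_\Omega(|b_*|^2+|b|^2+2Q)=0$. Hence $W=0$, and $\phi=x_*$ by \eqref{lines}.
\end{proof}

\subsection{Amplification of high frequencies}
We use data of the following type. Given $\psi\in C_c^\infty(\R^2)$ and $\vartheta\in C_c^\infty(0,1)$, let $U=(\p_2\psi,-\p_1\psi)$, let $e^{tU}$ be its flow, and set
\begin{equation}\label{base}
\rho_0=\bar\rho,\quad u_0=0,\quad b_0=\vartheta'(x_3)\big(U(x_*),0\big),\qquad\Phi(y,x_3)=\big(e^{\vartheta(x_3)U}y,\,x_3\big).
\end{equation}
These data are admissible, with the map $\Phi$ shown.

Let $3/2<s\le2$, and suppose that Theorem \ref{thU}(1) fails for some $\eps$ and $\mathcal M$:
\begin{itemize}
\item[(H)] For all admissible data with $\rho_0=\bar\rho$, $u_0=0$, $b_0\in C_c^\infty(\Omega)$ and $\norm{b_0}_s\le\eps$, the solution satisfies $\norm u_2+\norm W_s\le\mathcal M$ throughout its lifespan.
\end{itemize}
We may decrease $\eps$ in (H). While $|W|\le c_0$, \eqref{energy} gives $\norm W_0\ls\eps$, and hence
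\[
\norm W_{L^\infty}\ls\eps^{1-3/(2s)}\mathcal M^{3/(2s)} .
\]
For small $\eps$, continuity shows that all these solutions satisfy $|W|\le c_0$. By Proposition \ref{local} they are global.

\begin{prop}\label{amp}
Assume (H). There is $L$, independent of $\psi$ and $\vartheta$, such that every solution with data \eqref{base} and $\norm{b_0}_s\le\eps/2$ satisfies
\[
|\nabla\phi_i(T,X_T(x))|\le L\,|\nabla\phi_i(0,x)|\qquad\text{for }i=1,2,\ T\ge0,\ x\in\Omega .
\]
\end{prop}
\begin{proof}
The two cases are symmetric, so we take $i=1$. Fix $T$ and $x^0\in\Omega$, and let $\xi_0=\nabla\phi_1(0,x^0)$ and $\xi_T=\nabla\phi_1(T,X_T(x^0))$. Both are nonzero since $B\ne0$. Choose a constant $c'$ so that $\varphi=\phi_2-c'\phi_1$ satisfies $\nabla\varphi\perp\xi_T$ at $(T,X_T(x^0))$. Then $B=\nabla\phi_1\times\nabla\varphi$ everywhere, and $|\nabla\varphi|=|B|/|\xi_T|$ at that point.

Take $\omega\in C_c^\infty(\Omega)$ supported near $\Phi^{-1}(x^0)$, with $\norm{\p_3\omega}_0=1$, and put $\chi=(\p_3\omega)\circ(X_t\circ\Phi)^{-1}$. We take the support so small that $|\nabla\phi_1(0)|\le2|\xi_0|$ on the support of $\chi(0)$, and that near the support of $\chi(T)$
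\begin{equation}\label{kappa}
|\nabla\varphi(T)|\le\frac2{|\xi_T|},\qquad\varkappa:=2-2\cos\Big(\frac{\pi\,\xi_T\cdot\nabla\phi_1(T)}{|\xi_T|^2}\Big)\ge2 .
\end{equation}
Below $\lambda\to\infty$. The symbols $O$ and $o$ may depend on everything fixed so far, but the constants in $\ls$ do not.

{\bf The perturbation.}
Let $\gamma>0$. Let $\Xi(\cdot,x_3)$ be the time-one map of the planar field
\[
U_\lambda=(-\p_{y_2},\p_{y_1})\big(\gamma\lambda^{-s-1}\omega(y,x_3)\sin\lambda y_1\big).
\]
The map $(y,x_3)\mapsto\Phi(\Xi(y,x_3),x_3)$ defines admissible data $B_0'=B_0+\beta$, where $\beta\in C_c^\infty(\Omega)$ and $\beta\circ\Phi=\nabla_y\Phi\,(\p_3\Xi\circ\Xi^{-1})$. In the variables $(\lambda y,x_3)$, the field $\lambda U_\lambda$ is $O(\lambda^{1-s})$ in every $C^l$. Its time-one map thus differs from $Id+\lambda U_\lambda$ by $O(\lambda^{2-2s})$ in every $C^l$. As $s>1$, it follows that
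\[
\beta=\gamma\lambda^{-s}\chi(0)\cos(\lambda\phi_1(0))\,E+\beta',\qquad\norm{\beta'}_l=o(\lambda^{l-s})\quad(l=0,1,2),
\]
where $E=(\p_{y_2}\Phi)\circ\Phi^{-1}$. Note that $E\cdot\nabla\varphi(0)=1$. Also $|E|=|\nabla_*\phi_1(0)|$, because $\Phi$ preserves area in each horizontal plane.

Interpolation between $L^2$ and $H^2$ gives $\norm\beta_s\ls\gamma|\xi_0|^{s+1}+o(1)$. We choose $\gamma=c\,\eps|\xi_0|^{-s-1}$ with $c$ small. Then (H) applies to the solution $(\rho',u',B')$ with data $(\bar\rho,0,B_0')$. Let $v=u'-u$. Iterating \eqref{L2stab}, we get
\begin{equation}\label{close}
\sup_{[0,T]}\norm{B'-B}_0+\norm v_{L^2(0,T;H^1)}=O(\lambda^{-s}).
\end{equation}

{\bf An almost conserved flux.}
Let $\Psi=\chi\cos(\lambda\phi_1)\nabla\varphi$. It has compact support, and it lies in $H^s$ by Lemma \ref{transport}, applied to $\chi$ and $\phi-x_*$. Since $B\cdot\Psi=0$, we may define
\[
I(t)=\ip{B'}\Psi=\ip{B'-B}\Psi .
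\]
The function $\phi_1$ is $C^1$ and has no critical points, so $\cos(\lambda\phi_1)\to0$ weakly-$*$ at each time. In particular $I(0)=\frac12\gamma\lambda^{-s}+o(\lambda^{-s})$.

The scalars $\chi,\phi_1,\varphi$ are transported by $u$, so $\dt\Psi+u\cdot\nabla\Psi+\Psi_j\nabla u_j=0$. On the other hand,
\[
\dt B'+u\cdot\nabla B'-B'\cdot\nabla u+B'\diver u=\curl(v\times B').
\]
Therefore
\[
\frac{dI}{dt}=\ip{v\times B'}{\curl\Psi},\qquad\curl\Psi=\cos(\lambda\phi_1)\nabla\chi\times\nabla\varphi-\lambda\chi\sin(\lambda\phi_1)B .
\]
By \eqref{close}, replacing $B'$ by $B$ here changes the time integral by $O(\lambda^{1-2s})=o(\lambda^{-s})$. After this replacement the second term of $\curl\Psi$ drops out. What remains is $\ip v{\cos(\lambda\phi_1)S}$, where $S=B\times(\nabla\chi\times\nabla\varphi)$ is bounded, compactly supported and independent of $\lambda$. At each time $\cos(\lambda\phi_1)S\to0$ weakly in $L^2$, hence strongly in $H^{-1}$. By \eqref{close} and dominated convergence,
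\begin{equation}\label{IT}
I(T)=\tfrac12\gamma\lambda^{-s}+o(\lambda^{-s}).
\end{equation}

{\bf The final frequency.}
Let $y=\pi\xi_T/(\lambda|\xi_T|^2)$ and $\delta_y^2S=S(\cdot+y)-2S+S(\cdot-y)$ for any function $S$. Since $s\le2$, we have $\norm{\delta_y^2S}_{L^2}\ls|y|^s\norm S_{H^s}$ on $\R^3$. At time $T$, the continuity of $\chi$, $\nabla\phi_1$ and $\nabla\varphi$ gives $\delta_y^2(\Psi/\varkappa)=-\Psi+o(1)$ in $L^2$. Also $\norm{\Psi/\varkappa}_0\ls|\xi_T|^{-1}$, by \eqref{kappa} and $\det\nabla X_T\le2$. We move $\delta_y^2$ onto $B'-B$ and use (H) and \eqref{close}:
\[
|I(T)|\ls\mathcal M\lambda^{-s}|\xi_T|^{-s-1}+o(\lambda^{-s}).
\]
Comparing with \eqref{IT} gives $\eps|\xi_0|^{-s-1}\ls\mathcal M|\xi_T|^{-s-1}$. This is the claim, with $L=C(\mathcal M/\eps)^{1/(s+1)}$.
\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of Theorem \ref{thU}(1)]
Assume (H), and let $L$ be as in Proposition \ref{amp}. Choose $0\le\vartheta\in C_c^\infty(0,1)$ so that
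\begin{equation}\label{choice}
4L\int_0^1e^{-\vartheta(x_3)}dx_3<1 .
\end{equation}
With $\chi_0$ as in the proof of Proposition \ref{rigid}, put
\[
\psi=\frac1N\sum_{j=1}^Nx_1x_2\,\chi_0(2^jx_*).
\]
The third derivatives of the summands are supported in essentially disjoint annuli, and their $L^2$ norms do not depend on $j$. So $\norm\psi_{H^3}\ls N^{-1/2}$, and for large $N$ the data \eqref{base} satisfy $\norm{b_0}_s\le\eps/2$.

By Proposition \ref{amp}, $\nabla\phi$ is bounded uniformly in time. By Proposition \ref{rigid}, there are times $t_i\to\infty$ along which $\phi\to x_*$ locally uniformly, and hence $\p_1\phi_1\to1$ weakly-$*$.

Near the origin $U=(x_1,-x_2)$, so $\phi_1(0)=e^{-\vartheta(x_3)}x_1$ near the vertical axis. Take $0\le\zeta\in C_c(\R^2)$ with $\int\zeta=1$, supported so close to $0$ that $|\nabla\phi_1(0)|\le2e^{-\vartheta}$ on the support of $\zeta(\phi(0))$. Changing variables by $X_{t_i}$ and using Proposition \ref{amp}, we get
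\[
1=\lim_{i\to\infty}\int_\Omega\zeta(\phi(t_i))\,\p_1\phi_1(t_i)\le2L\int_\Omega\zeta(\phi(0))|\nabla\phi_1(0)|\le4L\int_0^1e^{-\vartheta}dx_3 .
\]
This contradicts \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thU}(2)]
Use \eqref{base} with a fixed $\vartheta\ne0$ and $\psi=c\,\eps\lambda^{-s-1}\chi_0(x_*)\sin\lambda x_1$. For $c$ small and $\lambda$ large,
\[
\norm{b_0}_s\le\eps,\qquad\norm{b_0}_0\simeq\eps\lambda^{-s},\qquad\norm{\p_3b_0}_{H^{-1}}\ls\lambda^{-1}\norm{b_0}_0,\qquad\norm{\nabla b_0}_{L^\infty}\ls\lambda^{-1}.
\]
By Theorem \ref{thS}, the solution is global and $W_\infty=0$. By \eqref{energy}, $\norm b_{L^\infty_tL^2}+\norm u_{L^2_tH^1}\ls\norm{b_0}_0$. Since $\dt b=\curl(u\times B)$ and $b_0\cdot e_3=0$,
\[
\ddt\ip b{b_0}=-\ip u{\p_3b_0}+\ip{u\times b}{\curl b_0}.
\]
Hence $|\ip{b(T)-b_0}{b_0}|\ls\lambda^{-1}T^{1/2}\norm{b_0}_0^2$. Taking $\lambda$ to be a large fixed multiple of $T^{1/2}$, we obtain $\norm{b(T)}_0\ge\frac12\norm{b_0}_0\gtrsim\eps T^{-s/2}$.
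\end{proof}

\appendix
\section{Linear estimates and local well-posedness}

We use two known linear results.

\begin{lem}\label{ell}
Let $r\ge0$. If $u\in V$ and $\fa(u,v)=\ip Gv$ for all $v\in V$, then $\norm u_{r+2}\ls\norm G_r$.
\end{lem}
\begin{proof}
For integer $r$ this is the regularity theory of the Lam\'e and Stokes systems, as stated in \cite[Appendix A]{TW}, combined with Poincar\'e's inequality. The other $r$ follow by interpolation.
\end{proof}

\begin{lem}\label{transport}
Let $s>3/2$, $v\in L^1_t(H^{s+1}\cap H^1_0)$ and $0\le r\le s+1$. The solution operator of $\dt+v\cdot\nabla$ from time $t'$ to time $t$ is strongly continuous on $H^r$, with norm at most $C\exp(C\int_{t'}^t\norm v_{s+1})$.
\end{lem}
\begin{proof}
The flow preserves $\Omega$. Extend to $\R^3$, apply \cite[Theorems 3.14 and 3.19]{BCD} with $r=0$ and $r=s+1$, and interpolate.
\end{proof}

If $\dt\rho+v\cdot\nabla\rho=0$ and $\diver v=0$, then differentiating the equation once and twice gives
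\begin{equation}\label{rhob}
\norm{\nabla\rho(t)}_{L^\infty\cap H^1}\ls\norm{\nabla\rho_0}_{L^\infty\cap H^1}\exp\Big(C\int_0^t\big(\norm{\nabla v}_{L^\infty}+\norm v_2\big)\Big).
\end{equation}

\begin{prop}\label{local}
Let $3/2<s<3$, $K^{-1}\le\rho_0\le K$ and $\eps:=\norm{u_0}_2+\norm{W_0}_s\le K$. For (I) assume also \eqref{rho0}. There are $T=T(K)>0$ and a unique solution on $[0,T]$, and its norms in \eqref{class} are $\ls\eps$. If $s>2$, then moreover
\begin{equation}\label{smooth}
\norm{\sqrt t\,\dt u}_{L^\infty_tH^1\cap L^2_tH^2}+\norm{\sqrt t\,\dt^2u}_{L^2_tL^2}\ls\eps,
\end{equation}
and $\dt u\in C_tH^1$, $u\in C_tH^3\cap L^2_tH^{s+1}$ on compact subintervals of $(0,T]$. The difference $[\,\cdot\,]$ of two such solutions satisfies
\begin{equation}\label{L2stab}
\sup_{[0,T]}\norm{([\rho],[u],[B])}_0+\norm{[u]}_{L^2_tH^1}\ls\norm{([\rho],[u],[B])(0)}_0 .
\end{equation}
\end{prop}
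\begin{proof}
Let $T\le1$, and let $\mathbb X$ be the set of $v:[0,T]\to V$ with $v(0)=u_0$ and
\[
\norm v_{L^\infty_tH^2}+\norm{\dt v}_{L^\infty_tL^2\cap L^2_tH^1}\le R\eps,\qquad\norm v_{L^1_tH^{s+1}}\le\eps .
\]
It is complete for the norm of $L^\infty_tL^2\cap L^2_tH^1$, by weak compactness and Fatou's lemma. For $R$ large and $T$ small it contains the Lam\'e or Stokes evolution of $u_0$, whose $H^{s+1}$ norm is $\ls\eps t^{-(s-1)/2}$. Below, $C$ is independent of $R$, and $T$ is small depending on $R$.

{\bf The iteration map.}
Given $v\in\mathbb X$, solve the linear continuity and induction equations with velocity $v$. They preserve $\diver B=0$. Lemma \ref{transport}, Gronwall's inequality and \eqref{rhob} give
\[
\rho^{\pm1}\le C,\qquad\norm W_s\le C\eps,\qquad\norm{\dt W}_0+\norm{\dt\rho}_{L^3}\le C_R\eps .
\]
They also show that $\norm{\nabla\rho}_{L^3}\le C$ and that $\rho$ is a multiplier on $H^{s-1}$. If $s>2$, then $\norm{\dt W}_1\le C_R\eps$.

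Let $G=F(W)-\rho v\cdot\nabla v$. Since $\norm{v\cdot\nabla v}_0\ls\norm v_{3/2}^2$ and $\norm{v-u_0}_{3/2}\le C_RT^{1/4}\eps$, we have $\norm G_0\le C\eps$. Now $F$ is the divergence of a smooth function of $W$, and $\rho v\cdot\nabla\dt v=\p_j(\rho v_j\dt v)+\dt\rho\,\dt v$. Hence $\norm{\dt G}_{H^{-1}}\le C_R\eps$. If $s>2$, then also $\norm{\dt G}_{L^2_tL^2}\le C_R\eps$.

Let $u:[0,T]\to V$ solve $\rho\dt u+\mathcal Lu+\nabla p=G$ with $u(0)=u_0$. Its existence and the following estimates are obtained by Galerkin approximation on the bounded spectral subspaces of the operator defined by $\fa$. The function $w=\dt u$ satisfies
\[
\rho\dt w+\mathcal Lw+\nabla\dt p=\dt G-\dt\rho\,w,\qquad\norm{w(0)}_0\le C\eps .
\]
Testing with $w$ gives $\ddt\norm{\sqrt\rho w}_0^2+c\norm w_1^2\le C_R(\eps^2+\norm w_0^2)$. So $\norm w_{L^\infty_tL^2\cap L^2_tH^1}\le C\eps$, and $\norm u_2\le C\eps$ by Lemma \ref{ell}. This fixes $R$. If $s>2$, testing with $t\,\dt w$ and applying Lemma \ref{ell} gives \eqref{smooth}.

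By interpolation, $\norm w_{L^1_tH^{s-1}}\ls\eps\,T^{\min(1,3-s)/2}$ for every $s$ in our range. Since
\[
\norm u_{s+1}\ls\norm w_{s-1}+\norm W_s+\norm v_2\norm v_s,\qquad\norm v_s\ls\norm v_2^{1/2}\norm v_{s+1}^{1/2},
\]
we conclude that $u\in\mathbb X$ for small $T$.

{\bf Contraction.}
Let $v,v'\in\mathbb X$ have images $u,u'$. The $L^2$ estimates for the differences are
\begin{align*}
\ddt\norm{([\rho],[B])}_0&\ls\norm{\nabla v}_{L^\infty}\norm{([\rho],[B])}_0+\norm{[v]}_1,\\
\ddt\norm{\sqrt\rho\,[u]}_0^2+c\norm{[u]}_1^2&\ls\norm{[u]}_0^2+\norm{[v]}_0^2+\big(1+\norm{\dt u'}_1^2\big)\norm{([\rho],[B])}_0^2 .
\end{align*}
Here we used the $L^3$ bounds for the gradients of the densities and fields, and estimated $[G]$ in $H^{-1}$. Thus $v\mapsto u$ has Lipschitz constant $\ls T^{1/2}$, and its fixed point is the solution.

Taking $v=u$ and $v'=u'$ in the same two inequalities gives \eqref{L2stab} and uniqueness. The regularity for $t>0$ follows from \eqref{smooth}, $W\in C_tH^s$ and Lemma \ref{ell}.
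\end{proof}

\end{document}
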